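\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hc}{\dot H^{d/2-1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Unconditional uniqueness for wave maps]
{A short proof of unconditional uniqueness for wave maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masmoudi and Planchon proved that, in dimensions $d\geq4$, a wave map
with $\partial u\in C(\Hc)$ is determined by its Cauchy data. We give a
simpler proof. The tangential part of the derivative of the difference
of two solutions obeys a div-curl system with a cubic source, and one
non-endpoint Strichartz estimate shows that it vanishes. Only one of the
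solutions is gauged, by solving a linear ordinary differential equation.
The difference is estimated in Sobolev spaces of order $0$ and $\pm1$,
without paraproducts, in all dimensions at once.
\end{abstract}
\maketitle

\section{Introduction}

The target $N$ is a complete connected Riemannian manifold without
boundary. It has bounded geometry in the sense of Shatah and Struwe
\cite{SS}: it is isometrically embedded in some $\R^n$, and its
curvature and second fundamental form are bounded together with all
their derivatives. We assume neither compactness nor a tubular
neighborhood of constant width. Write $P(q)$ for the orthogonal
projection of $\R^n$ onto $T_qN$. On $\R\times\R^d$ we put
$\partial=(\partial_t,\nabla)=(\partial_\alpha)_{0\le\alpha\le d}$ and
$\Box=\partial^\alpha\partial_\alpha=-\partial_t^2+\Delta$.
A map $u$ into $N$ is a wave map if $P(u)\Box u=0$. Since
$\partial u=P(u)\partial u$, the Cauchy problem takes the form
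\begin{equation}\label{wm}
 \Box u=\partial^\alpha(P(u))\,\partial_\alpha u,\qquad
 (u,\partial_tu)|_{t=0}=(u_0,u_1).
\end{equation}
We always take $d\ge4$. Then $\Hc\subset\dot W^{1,d/2}\subset L^d$, so
\eqref{wm} makes sense in distributions when $\partial u\in C(\Hc)$, and
all second derivatives of such a solution, including $\partial_t^2u$,
lie in $L^{d/2}$ locally uniformly in time.

\subsection{Statement of the result}

For small data, Shatah and Struwe \cite{SS} constructed a solution of
\eqref{wm} with the additional property $\partial u\in L^2_t(L^{2d}_x)$,
and proved that it is the only solution with this property. Related
results are in \cite{T1,KR,NSU}. Masmoudi and Planchon \cite{MP}, taking
this solution as their starting point, removed the additional condition
from the uniqueness statement. Our purpose is to give a simpler proof of
their theorem.

\begin{theorem}\label{main}
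Let $d\geq4$. Two solutions of \eqref{wm} on $[0,T^*)$ which have the
same data and belong to the class
\[
 \partial u\in C([0,T^*);\Hc(\R^d))
\]
are equal.
\end{theorem}

\begin{remark}
The data need not be small. Moreover, the proof only requires one of the
two solutions to be in this class. For the other,
$\partial v\in C(\dot W^{1,d/2})$ is enough, which is a weaker condition
when $d>4$.
\end{remark}

The proof in \cite{MP}, which is written out for $d=4$, is the only one
we know of. It constructs a Coulomb frame along each solution, by
minimization on the slices of a cone. The two resulting
hyperbolic-elliptic systems are subtracted, and the difference is
estimated in Besov spaces of fractional order by paraproducts and the
endpoint Strichartz estimate.

We subtract first. If $u$ is the solution of \cite{SS} and $v$ is any
other solution, our unknown is
\[
 \xi=P(u)\,\partial(v-u).
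\]
For the connection induced by $u$ alone, the divergence and the curl of
$\xi$ are explicit cubic expressions, each containing the factor
$P(v)-P(u)$. No frame along $v$ is needed, and there are no frames or
connections to compare. As the system has order one, the connection is
never differentiated. A pointwise bound on it suffices, and this can be
had without solving an elliptic equation.

Several ideas come from earlier work. From \cite{MP} we keep the plan of
comparing $v$ with the solution of \cite{SS}, in small cones and below
the critical regularity. Playing an $L^2_t$ Strichartz norm of negative
order against the a priori bound is due to Planchon \cite{Pl}; see also
\cite{MP06}. The orthogonality which makes the source cubic underlies
the energy proofs of uniqueness in \cite{St,SS}, and the extension of
the latter to half-wave maps in \cite{ERS}. Div-curl formulations for a
single wave map appear in \cite{KR,NSU}. Our gauge is an elementary
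version of Tao's microlocal and caloric gauges \cite{T1,T2} and of the
gauge of Sterbenz and Tataru \cite{ST}. It loses a logarithm, which we
handle as Yudovich did for the Euler equation \cite{Y}.

Besides classical facts on Sobolev spaces, we quote two results: the
small data existence theorem of \cite{SS}, on which \cite{MP} also
relies, and the linear estimate \eqref{str}. Implicit constants depend
only on $d$ and $N$, and $B_r$ is the ball of radius $r$ about $0$ in
$\R^d$.

We write $\dist$ for the geodesic distance of $N$. Both $P$ and $dP$
(extended by zero on normal vectors) are bounded and Lipschitz for
$\dist$. Unit speed geodesics have bounded acceleration in $\R^n$, so
Taylor's formula gives
\begin{equation}\label{chord}
 |q-q'|\le\dist(q,q')\le|q-q'|+C\dist(q,q')^2 .
\end{equation}
An absolutely continuous path which lies in $N$ at almost all times
never leaves $N$, because $N$ is complete and open in its closure. Thus
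the chain rule for Sobolev maps into $N$, and the bound of distance by
length, may be applied along almost every line.

\section{Existence of a reference solution: reduction to small data}

We use the main theorem of \cite{SS} in the following form.

\begin{theorem}[Shatah--Struwe]\label{ss}
Let $(u_0,u_1):\R^d\to TN$, with $u_0$ constant and $u_1=0$ outside a
compact set. If $\|(\nabla u_0,u_1)\|_{\Hc}\le\eps\le\eps_0(d,N)$, then
\eqref{wm} has a global solution with $\partial u\in C(\R;\Hc)$ and
\[
 \sup_t\|\partial u(t)\|_{\Hc}
 +\int_\R\|\partial u(t)\|_{L^{2d}}^2\,dt\lesssim\eps .
\]
\end{theorem}

To apply it to large data we must extend data from a small ball, keeping
the values in $N$. A plain cutoff will not do, since $u_0$ may be
discontinuous. Instead we average at a variable scale and project, in
the manner of \cite{SU,BN}. Fix once and for all a nonnegative
$\varphi\in C_c^\infty(B_1)$ of integral one.

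\begin{lemma}\label{ext}
Let $(u_0,u_1):B_3\to TN$ satisfy
$\|(\nabla u_0,u_1)\|_{H^{d/2-1}(B_3)}\le\eps$, with $\eps$ small. There
is $(\tilde u_0,\tilde u_1):\R^d\to TN$, equal to $(u_0,u_1)$ on $B_1$
and to $(\mathrm{const},0)$ outside $B_2$, such that
$\|(\nabla\tilde u_0,\tilde u_1)\|_{\Hc}\lesssim\eps$.
\end{lemma}

\begin{proof}
\emph{Averaging.} Take $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and
$\{\chi=1\}=\overline B_1$. For $\frac12\le\theta<1$ set
\[
 \Phi(x,y)=\theta\chi(x)x+(1-\theta\chi(x))y,\qquad
 f(x)=\int u_0(\Phi(x,y))\varphi(y)\,dy .
\]
Thus $f(x)$ is an average of $u_0$ over a ball $B^x\subset B_2$ of
radius $1-\theta\chi(x)$. The function $f$ is smooth, and constant
outside $B_2$.

Choose $\eta>0$ so that $\chi-3|\nabla\chi|\ge\frac12$ on $B_{1+2\eta}$.
On this ball the symmetric part of $\nabla_x\Phi$ is at least $\frac14$,
so the maps $\Phi(\cdot,y)$ are diffeomorphisms onto their images, with
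uniform bounds. Outside $B_{1+\eta}$ the radius of $B^x$ is bounded
below, and $f$ is given by a uniformly smooth kernel. Hence the linear
map $u_0\mapsto f$ is bounded on $H^\ell(B_3)$, uniformly in $\theta$,
for each integer $\ell\ge0$, and by interpolation for $\ell=d/2$. It
fixes constants, so Poincar\'e's inequality gives
$\|\nabla f\|_{\Hc}\lesssim\eps$.

\emph{Projection.} Geodesic balls in $N$ of a fixed small radius are
graphs with uniform bounds. The implicit function theorem therefore
gives $\kappa>0$ with the following property. If $q\in N$ and
$|z-q|<\kappa$, exactly one point $\pi_q(z)$ within geodesic distance
$5\kappa$ of $q$ has $z-\pi_q(z)$ normal to $N$. This point is within
distance $2\kappa$ of $q$, and the derivatives of $\pi_q$ are bounded
uniformly in $q$.

Call $q\in N$ a center for $x$ if
$\int\dist(u_0(\Phi(x,y)),q)\varphi(y)\,dy<\kappa$. Centers exist for
small $\eps$, since integration along segments gives
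\[
 \frac1{|B^x|^2}\int_{B^x}\int_{B^x}\dist(u_0(z),u_0(z'))\,dz\,dz'
 \lesssim\|\nabla u_0\|_{L^d(B^x)}\lesssim\eps .
\]
A center $q$ satisfies $|f(x)-q|<\kappa$, and remains a center for
points near $x$. Two centers are at distance less than $2\kappa$, so
their projections agree near $f(x)$. Consequently
$a_j(x)=(\nabla^j\pi_q)(f(x))$, $j\geq0$, does not depend on the center
$q$. These functions are smooth, bounded for $j\ge1$, and satisfy
$\nabla a_j=a_{j+1}\nabla f$.

Each $a_j$ with $j\ge1$ is a bounded multiplier of $\dot H^\sigma$ for
$0\le\sigma\le d/2-1$. This is clear for $\sigma=0$. It passes from
$\sigma-1$ to $\sigma$ by
\[
 \nabla(a_jb)=a_j\nabla b+a_{j+1}(\nabla f)b,\qquad
 \|(\nabla f)b\|_{\dot H^{\sigma-1}}
 \lesssim\|\nabla f\|_{\Hc}\|b\|_{\dot H^\sigma},
\]
the inequality being the Sobolev product rule \cite[Chapter 2]{BCD}. For
$0<\sigma<1$ it follows by interpolation. So the pair
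$(a_0,a_1\chi u_1)$, which takes values in $TN$, satisfies the required
bound uniformly in $\theta$.

Finally let $\theta\to1$. For $|x|>1$ the construction is continuous up
to $\theta=1$. For almost every $x\in B_1$, Lebesgue's differentiation
theorem shows that $u_0(x)$ is eventually a center and that
$f(x)\to u_0(x)$. Then $a_0(x)\to u_0(x)$ and $a_1(x)\to P(u_0(x))$. The
pair thus converges almost everywhere in $TN$. Being bounded in
$L^2_{\rm loc}$, it also converges in distributions, and its limit has
all the stated properties.
\end{proof}

\section{Proof of Theorem \ref{main}}

The theorem reduces to a statement in the truncated cone
\[
 K=\{(t,x):\ 0<t<\tfrac12,\ |x|<1-t\}.
\]

\begin{proposition}\label{local}
Let $u,v$ be wave maps with
$\partial u,\partial v\in C([0,\frac12];\Hc)$, whose data agree on
$B_1$. Put $g(t)=\|\partial u(t)\|_{L^{2d}(\R^d)}$ and assume that
\begin{equation}\label{small}
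 \sup_t\|\partial u(t)\|_{\Hc}+\int_0^{1/2}g^2\,dt
 +\sup_t\|\partial v(t)\|_{W^{1,d/2}(B_1)}\le\eps .
\end{equation}
If $\eps$ is small enough, depending on $d$ and $N$, then $u=v$ in $K$.
\end{proposition}

To deduce Theorem \ref{main}, let $v_1,v_2$ be the two solutions and fix
$T<T^*$. The operators $F\mapsto\lambda F(x_0+\lambda\,\cdot)$ are
isometries of $\Hc$, hence uniformly bounded from $\Hc$ to
$H^{d/2-1}(B_3)\subset W^{1,d/2}(B_3)$. As $\lambda\to0$ they tend to
zero on test functions, uniformly in $x_0$, and therefore also uniformly
on compact subsets of $\Hc$. So, given $\eps$, for all small $\lambda$
the wave maps $\tilde v_i(t,x)=v_i(t_0+\lambda t,x_0+\lambda x)$ satisfy
\[
 \sup_{0\le t\le1/2}\|\partial\tilde v_i(t)\|_{H^{d/2-1}(B_3)}\le\eps
 \qquad(x_0\in\R^d,\ 0\le t_0\le T-\lambda/2).
\]
Suppose that $v_1$ and $v_2$ have the same data at time $t_0$. Lemma
\ref{ext} and Theorem \ref{ss} provide a solution $u$ which shares its
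data on $B_1$ with both $\tilde v_i$, and \eqref{small} holds with
$C\eps$ in place of $\eps$. Hence $\tilde v_1=u=\tilde v_2$ in $K$. As
$x_0$ is arbitrary, $v_1=v_2$ on $[t_0,t_0+\lambda/2]$. Taking
$2T/\lambda$ to be an integer, we reach $T$ in finitely many steps.

It remains to prove the proposition. From now on $\|\cdot\|_r$ and
$\|\cdot\|_{\pm1,r}$ denote the norms of $L^r$ and $W^{\pm1,r}$ on the
slice $B_{1-t}$ of $K$, where $W^{-1,r}$ is the dual of $W_0^{1,r'}$. We
write $L^r_\tau$ for $L^r(0,\tau)$ in time, with $\tau\le\frac12$, and
we set
\begin{gather*}
 p=\frac{2d}{d-3},\qquad
 \frac1{p'}=\frac1p+\frac3d=\frac12+\frac1{2d}+\frac1d,\\
 \|\psi\|_{X_\tau}=\|\psi\|_{L^\infty_\tau(L^2)}
 +\|\psi\|_{L^2_\tau(W^{-1,p})}.
\end{gather*}
The inequalities on a slice that we need are listed in Lemma \ref{sob}.

\subsection{The gauge}

Let $\Pi=P(u)$, and define
\[
 \omega_\alpha=[\partial_\alpha\Pi,\Pi],\qquad
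 D_\alpha=\partial_\alpha-\omega_\alpha .
\]
The matrices $\omega_\alpha$ are antisymmetric, and linear in
$\partial u$. After a rotation they are replaced by a quantity which is
quadratic in $\partial u$, up to a bounded term.

\begin{lemma}\label{gauge}
There is $U:K\to O(n)$ with $\|\partial U\|_d\lesssim1$ such that
$A_\alpha=D_\alpha U$ satisfies, for almost every $t$, every
$0<\delta<1$ and every function $b$,
\begin{equation}\label{log}
 \||A|\,b\|_2\lesssim\Big(1+g^2\log\frac1\delta\Big)\|b\|_2
 +\delta g^2\|b\|_d .
\end{equation}
\end{lemma}

\begin{proof}
For $0<s\le1$ let
\begin{align*}
 Q(s,t,x)&=\int\Pi(t,x+sy)\varphi(y)\,dy,\\
 m_s(t,x)&=\int_{B_1}|\partial u(t,x+sy)|\,dy .
\end{align*}
The matrix $Q$ is symmetric and bounded, and
$|\partial_sQ|+|\partial Q|\lesssim m_s$. Treat $s$ as one more
coordinate, put $\Omega_s=[\partial_sQ,Q]$ and
$\Omega_\alpha=[\partial_\alpha Q,Q]$, and solve
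\[
 \partial_sV=\Omega_sV,\qquad V|_{s=1}=I .
\]
The coefficient is antisymmetric and $C^1$ in $(t,x)$, so $V$ is
orthogonal and $C^1$. Differentiating, we find
\[
 \partial_s\big(V^T(\partial_\alpha V-\Omega_\alpha V)\big)
 =V^T\big(2[\partial_sQ,\partial_\alpha Q]
 +[\Omega_s,\Omega_\alpha]\big)V=O(m_s^2).
\]
At $s=1$ we have $|\partial_\alpha V-\Omega_\alpha V|\lesssim
m_1\lesssim1$. Thus, at every scale,
\begin{equation}\label{point}
 |\partial_\alpha V-\Omega_\alpha V|\lesssim1+\int_0^1m_s^2\,ds .
\end{equation}
By the Cauchy--Schwarz inequality and Fubini's theorem, the integral is
at most $C|x|^{1-d}*|\partial u|^2$. By the Hardy--Littlewood--Sobolev
inequality, its norm in $L^d(\R^d)$ is $O(\eps^2)$.

Since $\|\partial_sV\|_{L^d}\lesssim\|m_s\|_{L^d}\lesssim\eps$, the
matrix $V$ converges in $L^d(K)$ as $s\to0$ to an orthogonal matrix $U$.
Also $\Omega_\alpha\to\omega_\alpha$ in $L^1(K)$. So
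$\partial_\alpha V-\Omega_\alpha V\to A_\alpha$ in distributions, and
$|A|$ obeys the bound \eqref{point}. In particular
$\partial U=\omega U+A$ is bounded in $L^d$. To get \eqref{log}, split
the integral in \eqref{point} at $s=\delta$. Use
$\|m_s^2\|_\infty\lesssim g^2/s$ for $s>\delta$. For $s<\delta$, use
$\|m_s^2\|_d\lesssim g^2$ and the inclusion $L^{d/2}\subset L^2$ on the
slice.
\end{proof}

\subsection{A linear model}

The pair $(2,p)$ is wave admissible, and it is not the endpoint because
$p>2(d-1)/(d-3)$. The corresponding Strichartz estimate \cite{GV,KT}
states that the solution of $\Box\phi=F+G$ on $(0,\tau)\times\R^d$ with
zero data satisfies
\begin{equation}\label{str}
 \|\partial\phi\|_{L^\infty(L^2)}
 +\||\nabla|^{-1}\partial\phi\|_{L^2(L^p)}
 \lesssim\|F\|_{L^1(L^2)}+\|\nabla G\|_{L^2(L^{p'})} .
\end{equation}
We need it for the div-curl operator
$\mathcal L\psi=\big(\partial^\alpha\psi_\alpha,\
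(\partial_\alpha\psi_\beta-\partial_\beta\psi_\alpha)_{\alpha,\beta}\big)$
in $K$.

\begin{lemma}\label{linear}
If $\psi=(\psi_\alpha)\in W^{1,1}(K)$ vanishes at $t=0$ and
$\mathcal L\psi=F+G$, then
\[
 \|\psi\|_{X_\tau}\lesssim\|F\|_{L^1_\tau(L^2)}
 +\|G\|_{L^2_\tau(W^{1,p'})} .
\]
\end{lemma}

\begin{proof}
Extend $F(t)$ to $\R^d$ by zero, and $G(t)$ by a dilate of a fixed
Sobolev extension operator. Extend $F$, $G$ and $\psi$ by zero to $t<0$.
Let $(\phi,\phi_{\alpha\beta})$ be the solution of
$\Box(\phi,\phi_{\alpha\beta})=F+G$ which vanishes for $t<0$. Because
\[
 \Box\psi_\beta=\partial_\beta(\partial^\alpha\psi_\alpha)
 +\partial^\alpha(\partial_\alpha\psi_\beta-\partial_\beta\psi_\alpha),
\]
the difference
$\psi_\beta-\partial_\beta\phi-\partial^\alpha\phi_{\alpha\beta}$ solves
the free wave equation in $\{t<\tau,\ |x|<1-t\}$. It is zero for $t<0$,
hence in the whole region by finite speed of propagation. Now apply
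\eqref{str} and restrict to $K$.
\end{proof}

\subsection{The difference of two wave maps}

We now prove Proposition \ref{local}. Put $\Pi'=P(v)$ and
\[
 w=v-u,\qquad \rho=\dist(u,v),\qquad M=\Pi'-\Pi,\qquad
 \xi_\alpha=\Pi\,\partial_\alpha w .
\]
The quantities for which only a priori bounds will be used are collected
in
\[
 h=|\partial u|+|\partial v|,\qquad
 k=h+h^2+|\nabla\partial u|+|\nabla\partial v| .
\]
We have $|M|\lesssim\rho$, $|\xi|\le h$, $|\nabla\xi|\lesssim k$ and
$|\partial\rho|\le h$. Since $\rho=0$ at $t=0$, \eqref{small} gives
\begin{equation}\label{apriori}
 \|h\|_d+\|k\|_{d/2}+\|\xi\|_{1,d/2}+\|\rho\|_{1,d}\lesssim\eps .
\end{equation}
In particular $\|\rho\|_p$ and $\|\xi\|_{X_\tau}$ are finite, by
Sobolev's inequality and Lemma \ref{sob}(i).

\subsubsection{The equation}

As $\partial u$ and $\partial v$ are tangent at $u$ and $v$ respectively,
$(I-\Pi)\partial w=M\partial v$. That is,
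\begin{equation}\label{split}
 \partial_\alpha w=\xi_\alpha+M\partial_\alpha v .
\end{equation}
Differentiating $\Pi^2=\Pi$ gives $\Pi(\partial_\alpha\Pi)\Pi=0$, and so
$\omega_\alpha\Pi=(\partial_\alpha\Pi)\Pi$. Therefore
\[
 D_\alpha\xi_\beta
 =\Pi\,\partial_\alpha\partial_\beta w
  +(\partial_\alpha\Pi)(I-\Pi)\partial_\beta w
 =\Pi\,\partial_\alpha\partial_\beta w
  +(\partial_\alpha\Pi)M\partial_\beta v .
\]
The equations $\Pi\Box u=\Pi'\Box v=0$ yield
$\Pi\Box w=-M\Box v=-M(\partial^\alpha\Pi')\partial_\alpha v$. We obtain
\begin{equation}\label{system}
\begin{aligned}
 D^\alpha\xi_\alpha
 &=(\partial^\alpha\Pi)M\partial_\alpha v
   -M(\partial^\alpha\Pi')\partial_\alpha v,\\
 D_\alpha\xi_\beta-D_\beta\xi_\alpha
 &=(\partial_\alpha\Pi)M\partial_\beta v
   -(\partial_\beta\Pi)M\partial_\alpha v .
\end{aligned}
\end{equation}
Denote the collection of right-hand sides by $G$.

Let $\psi=U^T\xi$, with $U$ from Lemma \ref{gauge}. Then
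$\psi\in W^{1,d/2}(K)$, and $\psi$ vanishes at $t=0$ because
$|\psi|\le|\partial w|$. Since $\omega_\alpha$ is antisymmetric,
$\partial_\alpha\psi_\beta=U^TD_\alpha\xi_\beta+A_\alpha^T\xi_\beta$, so
that
\[
 \mathcal L\psi=O(|A||\xi|)+U^TG .
\]
By Lemma \ref{sob}(ii), $U$ and $U^T$ are bounded multipliers of
$W^{-1,p}$ and $W^{1,p'}$. Lemma \ref{linear} therefore gives
\begin{equation}\label{basic}
 \|\xi\|_{X_\tau}\lesssim\||A||\xi|\|_{L^1_\tau(L^2)}
 +\|G\|_{L^2_\tau(W^{1,p'})} .
\end{equation}

\subsubsection{The distance between the solutions}

By \eqref{chord}, Lemma \ref{sob}(i) and \eqref{apriori}, we have
$\|\rho\|_p\le\|w\|_p+C\eps\|\rho\|_p$. We absorb the last term and use
Lemma \ref{sob}(iii), together with $w(0)=0$:
\[
 \|\rho(t)\|_p\lesssim\|w(t)\|_p\lesssim\|\nabla w(t)\|_{-1,p}
 +\int_0^t\|\partial_tw(t')\|_{-1,p}\,dt' .
\]
On the other hand, \eqref{split} and Lemma \ref{sob}(i) give
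$\|\partial w\|_{-1,p}\le\|\xi\|_{-1,p}+C\eps\|\rho\|_p$. Taking the
norm in $L^2_\tau$ and absorbing once more, we get
\begin{equation}\label{rho}
 \|\rho\|_{L^2_\tau(L^p)}\lesssim\|\xi\|_{X_\tau}.
\end{equation}

\subsubsection{The source term}

Each term of $G$ is the product of $M$ and two factors which are $O(h)$
and have gradient $O(k)$. Moreover, by \eqref{split},
\[
 |\nabla M|=|dP(v)\nabla v-dP(u)\nabla u|
 \lesssim|\nabla w|+\rho h\lesssim|\xi|+\rho h .
\]
Hence $|G|+|\nabla G|\lesssim\rho hk+|\xi|h^2$. In the last term we
bound one factor $h$ by
$2|\partial u|+|\partial w|\lesssim|\partial u|+|\xi|+\rho h$, which
leaves
\[
 |G|+|\nabla G|\lesssim\rho hk+|\xi||\partial u|h+|\xi|^2h .
\]
Apply H\"older's inequality to the first two terms and Lemma
\ref{sob}(iv) to the third:
\[
 \|G\|_{1,p'}\lesssim\|h\|_d\big(\|\rho\|_p\|k\|_{d/2}+g\|\xi\|_2
 +\|\xi\|_{-1,p}\|\xi\|_{1,d/2}\big).
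\]
With \eqref{small}, \eqref{apriori} and \eqref{rho}, this gives
\begin{equation}\label{source}
 \|G\|_{L^2_\tau(W^{1,p'})}\lesssim\eps\|\xi\|_{X_\tau}.
\end{equation}

\subsubsection{End of the proof}

By \eqref{source}, the last term of \eqref{basic} is absorbed by the
left-hand side. For the other term we use \eqref{log} and
$\|\xi\|_d\lesssim\eps$. We find, for all $\tau\le\frac12$ and
$0<\delta<1$,
\[
 \|\xi\|_{X_\tau}\le C\delta
 +C\int_0^\tau\Big(1+g(t)^2\log\frac1\delta\Big)\|\xi\|_{X_t}\,dt .
\]
Since $\int g^2\,dt\le\eps$, Gronwall's lemma yields
$\|\xi\|_{X_{1/2}}\lesssim\delta^{1-C\eps}$. If $C\eps<1$, we let
$\delta\to0$ and conclude that $\xi=0$. By \eqref{rho}, $u=v$ in $K$.
This proves Proposition \ref{local}, and with it Theorem \ref{main}.
\qed

\appendix
\section{Sobolev inequalities on a ball}

The following inequalities are classical. Recall that $p=2d/(d-3)$.

\begin{lemma}\label{sob}
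On a ball of radius between $\frac12$ and $1$:
\begin{enumerate}
\item[(i)] $\|ab\|_{-1,p}\lesssim\|a\|_d\|b\|_p$ and
 $\|a^2\|_p\lesssim\|a\|_{1,d}\|a\|_p$;
\item[(ii)] multiplication by $a$ has norm
 $\lesssim\|a\|_\infty+\|\nabla a\|_d$ on $W^{1,p'}$ and on $W^{-1,p}$;
\item[(iii)] $\|a\|_p\lesssim\|a\|_{-1,p}+\|\nabla a\|_{-1,p}$;
\item[(iv)] $\|a^2b\|_{p'}\lesssim\|a\|_{-1,p}\|a\|_{1,d/2}\|b\|_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $1/r=1/p+1/d$. Sobolev's inequality gives $W^{1,r}\subset L^p$ and
$W^{1,p'}\subset L^{r'}$, and by duality $L^r\subset W^{-1,p}$. Together
with H\"older's inequality these imply (i), and also
$\|(\nabla a)b\|_{p'}\lesssim\|\nabla a\|_d\|b\|_{1,p'}$. The latter
gives (ii) on $W^{1,p'}$ and $W_0^{1,p'}$, hence on $W^{-1,p}$. Item
(iii) is Ne\v cas's inequality \cite{Ne}.

For (iv), solve $\Delta\phi=a$ with zero boundary values and let
$2/m=1/p+2/d$. The Gagliardo--Nirenberg inequality for $\nabla\phi$ and
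the standard estimates for the Dirichlet problem give
\[
 \|a\|_m^2\lesssim\|\nabla^2\phi\|_m^2
 \lesssim\|\nabla\phi\|_p\|\nabla\phi\|_{W^{2,d/2}}
 \lesssim\|a\|_{-1,p}\|a\|_{1,d/2}.
\]
Since $1/p'=2/m+1/d$, H\"older's inequality finishes the proof.
\end{proof}

\end{document}
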